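\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Om}{\Omega_R}
\begin{document}

\begin{center}
{\Large\bf Chaos synchronization of identical Sprott systems\\ by a single active controller}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that each of the 19 Sprott systems can be synchronized with its copy, globally and exponentially along every bounded master trajectory, by one scalar controller acting in one equation. We also decide all 57 possible placements of such a controller. For 45 of them we construct a smooth static feedback. For the other 12 we prove that no control signal achieves this kind of synchronization. The Sprott-A model serves as the worked example.
\end{abstract}

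\section{Introduction}

Three autonomous equations with quadratic terms are enough to produce chaos, as the models of Lorenz \cite{lorenz} and R\"ossler \cite{rossler} show. Sprott \cite{sprott} found 19 still simpler flows of this kind, which are now standard test cases in nonlinear dynamics and electronics.

Since the work of Pecora and Carroll \cite{pc}, much effort has gone into forcing a slave copy of a chaotic system to follow its master. Some Sprott flows were synchronized by active control in \cite{vaid,xu}. Daszkiewicz \cite{dasz} treated all 19, using three controllers, one in each equation. Fewer controllers are known to suffice in special situations. The open-plus-closed-loop couplings of Lerescu et al.\ \cite{ler} act in one equation for the systems D and F--S, but in at least two for A, B, C and E. Their convergence is proved only locally, apart from a two-equation coupling for A. Global results with one signal or one controller are available for systems that are linear up to a scalar nonlinearity \cite{gm} and for strict-feedback systems \cite{cww}. Flatness-based control \cite{let,sen} puts the actuator where the system can be linearized by feedback. For the L\"u system, Lor\'ia \cite{loria} obtained synchronization with one input from persistency of excitation.

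In this article we prove that one controller is enough for all 19 systems, and we determine exactly in which equations it may act. Of the 45 admissible placements, 31 follow from standard feedback linearization \cite{isidori,gm,cww}, and we claim no new method for them. To our knowledge the remaining part of the classification is new. It consists of 14 further placements, which include the systems A, B and C, and of 12 impossibility results valid for arbitrary control signals.

Section 2 lists the Sprott systems. Section 3 states the problem and develops five design rules, and Section 4 applies them to Sprott-A. Section 5 contains the main theorem, the tables of controllers and the rest of the proof. Section 6 discusses the scope of the result.

\section{Sprott systems}

The flows $\dot x=f(x)$ of \cite{sprott} are collected in {\bf Table 1}.\footnote{In \cite{dasz} the last equation of N is printed as $\dot x_3=1+x_2-2x_1$. We use Sprott's form. The printed variant has no bounded solution, since it gives $\frac{d}{dt}(x_1/2+2x_2+x_3)=1+2x_3^2$.}

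\begin{center}
\begin{tabular}{cccc}
\hline type & $\dot x_1$ & $\dot x_2$ & $\dot x_3$\\ \hline
A & $x_2$ & $-x_1+x_2x_3$ & $1-x_2^2$\\
B & $x_2x_3$ & $x_1-x_2$ & $1-x_1x_2$\\
C & $x_2x_3$ & $x_1-x_2$ & $1-x_1^2$\\
D & $-x_2$ & $x_1+x_3$ & $x_1x_3+3x_2^2$\\
E & $x_2x_3$ & $x_1^2-x_2$ & $1-4x_1$\\
F & $x_2+x_3$ & $-x_1+0.5x_2$ & $x_1^2-x_3$\\
G & $0.4x_1+x_3$ & $x_1x_3-x_2$ & $-x_1+x_2$\\
H & $-x_2+x_3^2$ & $x_1+0.5x_2$ & $x_1-x_3$\\
I & $-0.2x_2$ & $x_1+x_3$ & $x_1+x_2^2-x_3$\\
J & $2x_3$ & $-2x_2+x_3$ & $-x_1+x_2+x_2^2$\\
K & $x_1x_2-x_3$ & $x_1-x_2$ & $x_1+0.3x_3$\\
L & $x_2+3.9x_3$ & $0.9x_1^2-x_2$ & $1-x_1$\\
M & $-x_3$ & $-x_1^2-x_2$ & $1.7+1.7x_1+x_2$\\
N & $-2x_2$ & $x_1+x_3^2$ & $1+x_2-2x_3$\\
O & $x_2$ & $x_1-x_3$ & $x_1+x_1x_3+2.7x_2$\\
P & $2.7x_2+x_3$ & $-x_1+x_2^2$ & $x_1+x_2$\\
Q & $-x_3$ & $x_1-x_2$ & $3.1x_1+x_2^2+0.5x_3$\\
R & $0.9-x_2$ & $0.4+x_3$ & $x_1x_2-x_3$\\
S & $-x_1-4x_2$ & $x_1+x_3^2$ & $1+x_1$\\ \hline
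\end{tabular}

\medskip {\bf Table 1.} Right-hand sides of the Sprott systems.
\end{center}

\section{Chaos synchronization by one active controller -- general prescription}

We consider the master and slave models
\begin{equation}
\dot x=f(x),\qquad \dot y=f(y)+u\,{\bf i}_k ,
\end{equation}
where $u$ is a scalar and ${\bf i}_k$ is the $k$-th unit vector. A \emph{placement} is a system together with a value of $k$. For example, B2 is the system B controlled in its second equation. The synchronization error is $e=y-x$.

For $R\ge1$ let $\Om$ be the set of points $x(0)$ with $|x(t)|\le R$ for all $t\ge0$. This set is compact and forward invariant. We call a placement \emph{synchronizing} if for every $R$ there is $\lambda>0$, and for every $\rho$ there is $C$, such that whenever $x(0)\in\Om$ and $|e(0)|\le\rho$, some locally integrable control $u(t)$ gives
\begin{equation}\tag{S}
|e(t)|\le C\exp(-\lambda t)\,|e(0)|\qquad(t\ge0).
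\end{equation}
The three-controller design of \cite{dasz} is built to give (S) with $\lambda=1$. In Section 6 we show that the restriction to bounded masters cannot be removed when there is only one controller.

We also speak of (S) for other error variables. If $\Phi$ is a global smooth coordinate system, then (S) for $\Phi(y)-\Phi(x)$ is equivalent to (S) for $e$. Constants denoted by $C$ may depend on $R$, $\rho$ and the controller. We write $a_+=\max(a,0)$ and
\[
L=f(x)\cdot\partial_x,\qquad \cL=f(x)\cdot\partial_x+f(y)\cdot\partial_y .
\]

\subsection{Explicit controllers}

We say that $h(x)$ has \emph{degree} $r$ if $h,\dots,L^{r-2}h$ do not depend on $x_k$ and $\partial_kL^{r-1}h=\gamma$ is a nonzero constant. Let $\delta(x,y)$ vanish for $y=x$, and suppose that $u$ first appears in its $r$-th time derivative, with coefficient $\gamma$. The controller
\begin{equation}\label{u}
u=-\gamma^{-1}(\cL+2\lambda)^r\delta
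\end{equation}
gives $(d/dt+2\lambda)^r\delta=0$. Therefore
\begin{equation}\label{del}
|\delta|+\dots+|\delta^{(r-1)}|\le C\exp(-3\lambda t/2)\,|e(0)| .
\end{equation}
The first rule is classical \cite{isidori}.

\begin{lemma}\label{l1}
Let $h$ have degree $r$, and let $(h,\dots,L^{r-1}h,w)$ be global coordinates, with $w$ absent if $r=3$. Suppose that $\partial_kw=0$ and $Lw=Aw+g(h,\dots,L^{r-1}h)$, where $g$ is smooth and the constant matrix $A$ has simple eigenvalues with real parts at most $-c<0$. Then \eqref{u} with $\delta=h(y)-h(x)$ gives (S). The rate is $\lambda$ if $r=3$ and $\min(\lambda,c)$ otherwise.
\end{lemma}

\begin{proof}
By \eqref{del}, the difference $w(y)-w(x)$ solves a linear equation with matrix $A$ and a forcing bounded by $C\exp(-3\lambda t/2)|e(0)|$.
\end{proof}

In the second rule the control enters the remaining equation through a square, so its gain can vanish. The master equation itself supplies the necessary excitation.

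\begin{lemma}\label{l2}
Let $h$ have degree $r\le2$, and let $\partial_kw=0$ and $Lw=\kappa-h^2$ with $\kappa>0$. Use \eqref{u} with
\begin{equation}\label{d2}
\delta=h(y)-h(x)\phi(\varepsilon),\qquad \varepsilon=w(y)-w(x),\qquad \phi(\varepsilon)=1+\tfrac12\tanh(\lambda\varepsilon/\kappa).
\end{equation}
If $r=2$ and $(w,h,Lh)$ are global coordinates, then (S) holds with rate $\lambda$. If $r=k=1$, $(w,h,x_2)$ are global coordinates, $Lx_2=-x_2+g(h)$ with $g$ smooth, and $\lambda>1$, then (S) holds with rate $1$.
\end{lemma}

\begin{proof}
Since $\dot\varepsilon=h(x)^2-h(y)^2$, the control first appears in $\delta^{(r)}$, with coefficient $\gamma$. So \eqref{del} holds. Moreover
\[
\dot\varepsilon=-h(x)^2\sigma(\varepsilon)\,\varepsilon-\big(2h(x)\phi\,\delta+\delta^2\big),\qquad \sigma(\varepsilon)=\frac{\phi^2-1}{\varepsilon}>0,\qquad\sigma(0)=\frac\lambda\kappa .
\]
The function $\phi$ is bounded, so the bracket is at most $C\exp(-3\lambda t/2)|e(0)|$ in modulus. Hence $|\varepsilon|\le C|e(0)|$, and $\sigma$ stays above a positive constant. Along the master,
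\[
\int_s^th(x)^2\,dt'=\kappa(t-s)-w(x(t))+w(x(s))\ge\kappa(t-s)-C .
\]
Variation of constants now shows that $\varepsilon$ decays at some positive exponential rate. Consequently $\int_0^\infty h(x)^2|\sigma(\varepsilon)-\sigma(0)|\,dt\le C$. A second use of variation of constants gives the rate $\sigma(0)\kappa=\lambda$.

The difference $h(y)-h(x)=\delta+h(x)(\phi-1)$ then decays at rate $\lambda$, and for $r=2$ so does its derivative $Lh(y)-Lh(x)$. For $r=1$ we use $\dot e_2=-e_2+g(h(y))-g(h(x))$. These bounds also exclude blow-up.
\end{proof}

The third rule is a uniform version of the passivity argument of \cite{biw}.

\begin{lemma}\label{l3}
Let the closed loop be $\dot e=M(x,e_k)e$ with a polynomial matrix $M$, and let $V(e)$ be a positive definite quadratic form with $\dot V\le-e_k^2$. Suppose that along every bounded master the only solution of $\dot e=M(x,0)e$ with $e_k\equiv0$ is zero. Then (S) holds.
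\end{lemma}

\begin{proof}
We claim that there is $\theta<1$ with $V|_{t=1}\le\theta V|_{t=0}$ for all $x(0)\in\Om$ and $V|_{t=0}\le\rho$. Otherwise take a sequence of solutions for which the ratio tends to $1$, and divide each error by $(V|_{t=0})^{1/2}$. A subsequence of the masters and of the normalized errors converges uniformly on $[0,1]$. The limit error is nonzero, has $e_k=0$ on $[0,1]$, and solves $\dot e=M(x,0)e$ there. By analyticity its continuation has $e_k\equiv0$, a contradiction.

Iterating the claim gives exponential decay. Since $V$ falls below $1$ in a time bounded in terms of $R$ and $\rho$, the rate found for $\rho=1$ serves for every $\rho$.
\end{proof}

\subsection{Controllers that use a bound on the master}

Here $R$ is fixed. We use the fact that a locally bounded function on $\Om\times\mathbb R^n$ has a smooth majorant. The next lemma is a form of ``adding an integrator'' \cite{tsinias}, proved with a converse Lyapunov function of Yoshizawa's type \cite{yosh}.

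\begin{lemma}\label{l4}
Let $\dot\varepsilon=g(x,\varepsilon,v)$ with $g$ smooth and $g(x,0,0)=0$. Suppose that a smooth feedback $v=\varphi(x,\varepsilon)$ with $\varphi(x,0)=0$ gives (S) for $\varepsilon$. Then a smooth feedback for $\dot v$, vanishing at $(\varepsilon,v)=0$, gives (S) for $(\varepsilon,v)$.
\end{lemma}

\begin{proof}
Put $V(x,\varepsilon)=\sup_{t\ge0}\exp(\lambda t/2)|\varepsilon(t)|$, taken along the solution with $v=\varphi$ that starts at $(x,\varepsilon)$. On bounded sets $|\varepsilon|\le V\le C|\varepsilon|$, and the supremum is attained in a fixed time interval. So $V$ is continuous, and locally Lipschitz in $\varepsilon$ uniformly on $\Om$. It decays at rate $\lambda/2$ when $v=\varphi$. For $v=\varphi+\delta$ its upper Dini derivative is thus at most $-\lambda V/2+\Lambda(x,\varepsilon,\delta)|\delta|$, with $\Lambda$ locally bounded.

Take a smooth $\Lambda_1\ge\Lambda+\lambda/2$ and set $\dot v=\partial_x\varphi\cdot f+\partial_\varepsilon\varphi\cdot g-\Lambda_1\delta$. Then $\dot\delta=-\Lambda_1\delta$, and $V+|\delta|$ decays at rate $\lambda/2$.
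\end{proof}

The last rule joins two control laws across a surface in the master's state space.

\begin{lemma}\label{l5}
Let $\dot\varepsilon=\varepsilon\,\Gamma(x,\varepsilon,\theta)$ be a scalar equation with $\Gamma$ smooth and input $\theta\in[0,1]$. Let $\psi$, $\beta$ and $q\ge0$ be polynomials in $x$, put $\alpha=L\psi-q$, and suppose that
\[
\Gamma(x,\varepsilon,0)\le\alpha,\qquad\Gamma(x,\varepsilon,1)\le\alpha-\beta .
\]
Suppose also that no bounded master has $\beta\equiv0$, and none has $q+\beta_+\equiv0$. Then some smooth $\theta(x,\varepsilon)$ gives (S) for $\varepsilon$.
\end{lemma}

\begin{proof}
By compactness there are $T,\lambda>0$ with $\int_0^T(q+\beta_+)\,dt\ge2\lambda T$ for all $x(0)\in\Om$. Hence $\int_0^t(\alpha-\beta_+)\,dt'\le C-2\lambda t$.

Let $\mu(d)$ be the supremum over $\Om$ of the measure of $\{t\in[0,1]:|\beta(x(t))|\le d\}$. Then $\mu(d)\to0$ as $d\to0$. Otherwise a limit master would have $\beta=0$ on a set of positive measure, and hence identically, by analyticity.

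For $n=0,1,\dots$ let $H_n>0$ bound $\Gamma-\alpha+\beta_+$ for $x\in\Om$, $|\varepsilon|\le n+1$ and $\theta\in[0,1]$. Choose $d_n>0$ with $H_n\mu(d_n)\le2^{-n-1}\lambda$, and a smooth $d(\varepsilon)>0$ with $d(\varepsilon)\le d_n$ for $n\le|\varepsilon|<n+1$. Put $\theta=\Theta(\beta(x)/d(\varepsilon))$, where $\Theta:\mathbb R\to[0,1]$ is smooth, equals $0$ on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Outside the layer $0<\beta<d(\varepsilon)$ we have $\Gamma\le\alpha-\beta_+$. So everywhere
\[
\frac{d}{dt}\log|\varepsilon|\le\alpha-\beta_++\sum_nH_n{\bf 1}\{|\beta|\le d_n\}.
\]
The sum contributes at most $\lambda$ on each unit time interval, and (S) follows.
\end{proof}

\section{The example: chaos synchronization of Sprott-A systems}

\paragraph{First equation.} The function $h=x_2$ has degree $2$ with $\gamma=-1$, and $w=x_3$ satisfies $Lw=1-h^2$. The functions $(x_3,x_2,-x_1+x_2x_3)$ are global coordinates. By Lemma \ref{l2}, the controller
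\begin{equation}
u=(\cL+2\lambda)^2\Big[e_2-\tfrac12x_2\tanh(\lambda e_3)\Big]
\end{equation}
synchronizes A1 at any prescribed rate $\lambda$.

\paragraph{Second equation.} Take
\begin{equation}
u=x_2y_3-x_3y_2-e_2 .
\end{equation}
The errors obey
\[
\dot e_1=e_2,\qquad\dot e_2=-e_1-e_2+(2x_2+e_2)e_3,\qquad\dot e_3=-(2x_2+e_2)e_2 ,
\]
so $V=|e|^2/2$ has $\dot V=-e_2^2$. If $e_2\equiv0$, then $e_1$ and $e_3$ are constant and $e_1=2x_2e_3$. If $e_3\neq0$, then $x_2$ is constant, which makes $x_1$ or $x_3$ unbounded. So $e\equiv0$, and A2 is synchronizing by Lemma \ref{l3}.

\paragraph{Third equation.} A slave that starts on the axis $y_1=y_2=0$ stays there for every control. It cannot approach a periodic master, because periodic orbits avoid this axis. So A3 is not synchronizing, provided that a periodic orbit exists. Such orbits are studied in \cite{sw}. We include a short existence proof.

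All solutions are global, since $\frac{d}{dt}|x|^2=2x_3$. Start at $(0,p,0)$ with $p>0$. From $\ddot x_2=x_3\dot x_2-x_2^3$ and $\dot x_2(0)=0$ we see that $x_2$ strictly decreases while it is positive. It cannot stay at or above $1$, for then $x_3\le0$ and $\dot x_2\le-x_1\le-t$. If it stayed positive after dropping below $1$, then $x_3$ would become positive and $x_2$ concave, which is impossible. So $x_2$ has a first zero $\tau$. This zero is simple because $x_1(\tau)>0$, and so it depends continuously on $p$. For $p\le1$ we have $x_3(\tau)>0$.

Now let $p>1$ and suppose that $x_3(\tau)\ge0$. Define $t_1<\tau$ by $x_2(t_1)=1$, and put $\xi=x_1(t_1)\ge t_1$ and $m=-x_3(t_1)>0$. From $t_1$ until $x_3$ returns to zero we have $\dot x_3\le1$ and $\dot x_2\le-\xi$. Hence $m\le1/\xi$. On $[0,t_1]$ we have $\dot x_2\le-t$, and therefore
\[
\frac1{t_1}\ge m\ge2\int_0^{t_1}(x_2-1)\,dt\ge\frac23t_1^3,\qquad \xi\le\int_0^{t_1}x_2^2\,dt=t_1+m .
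\]
It follows that $t_1<1.2$ and $\xi\le2$. Thus
\[
\log p=\int_0^{t_1}(x_1/x_2-x_3)\,dt\le t_1(\xi+m)\le5 .
\]
So $x_3(\tau)<0$ for large $p$, and $x_3(\tau)=0$ for some $p$. That orbit joins the fixed lines of the reversing symmetries $x\mapsto(-x_1,x_2,-x_3)$ and $x\mapsto(x_1,-x_2,-x_3)$. It therefore has period $4\tau$.

\section{Chaos synchronization of identical Sprott systems}

\begin{theorem}
Exactly 45 of the 57 placements are synchronizing. The exceptions are
\[
{\rm A3,\ B3,\ C2,\ C3,\ D1,\ D2,\ E2,\ E3,\ H3,\ K2,\ Q1,\ Q2.}
\]
For each of the 45, estimate (S) is achieved by a smooth static feedback $u(x,y)$ with $u(x,x)=0$. For {\rm G1, O1, O2} and {\rm R1} the feedback constructed depends on $R$. For the other 41 it is given by a closed formula independent of $R$.

In particular, every Sprott system is synchronized by one explicit controller with rate $\lambda=1$. For the 17 systems other than {\rm C} and {\rm E}, the rate can be prescribed arbitrarily.
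\end{theorem}

The proof occupies the rest of this Section.

\subsection{The 41 explicit controllers}

Lemma \ref{l1} applies to the 31 placements of {\bf Table 2}. In the upper part $r=3$. There $(h,Lh)$ are global coordinates in the plane of the two uncontrolled variables, and $L^2h-\gamma x_k$ is a function on that plane. In the lower part $r=2$, except for S3, where $r=1$ and the matrix $A$ has characteristic polynomial $s^2+s+4$.

\begin{center}\small
\begin{tabular}{cccc|cccc}
\hline & $h$ & $Lh$ & $\gamma$ & & $h$ & $Lh$ & $\gamma$\\ \hline
D3 & $x_1$ & $-x_2$ & $-1$ & L2 & $x_3$ & $1-x_1$ & $-1$\\
F3 & $x_2$ & $-x_1+0.5x_2$ & $-1$ & M2 & $x_1$ & $-x_3$ & $-1$\\
G2 & $x_1$ & $0.4x_1+x_3$ & $1$ & N1 & $x_3$ & $1+x_2-2x_3$ & $1$\\
H1 & $x_2-x_3$ & $0.5x_2+x_3$ & $1.5$ & N2 & $x_1+2x_3$ & $2-4x_3$ & $-4$\\
H2 & $x_3$ & $x_1-x_3$ & $-1$ & O3 & $x_1$ & $x_2$ & $-1$\\
I3 & $x_1$ & $-0.2x_2$ & $-0.2$ & P2 & $x_1-2.7x_3$ & $x_3-2.7x_1$ & $-6.29$\\
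J1 & $x_2$ & $-2x_2+x_3$ & $-1$ & P3 & $x_2$ & $-x_1+x_2^2$ & $-1$\\
J3 & $x_1-2x_2$ & $4x_2$ & $4$ & Q3 & $x_2$ & $x_1-x_2$ & $-1$\\
K1 & $x_2-x_3$ & $-x_2-0.3x_3$ & $-1.3$ & R3 & $x_1$ & $0.9-x_2$ & $-1$\\
K3 & $x_2$ & $x_1-x_2$ & $-1$ & S2 & $x_3$ & $1+x_1$ & $-4$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{ccccc}
\hline & $h$ & $\gamma$ & $w$ & $Lw$\\ \hline
E1 & $x_3$ & $-4$ & $x_2$ & $-w+(1-Lh)^2/16$\\
F1 & $x_2$ & $-1$ & $x_3$ & $-w+(0.5h-Lh)^2$\\
F2 & $x_1$ & $1$ & $x_3$ & $-w+h^2$\\
G3 & $x_1$ & $1$ & $x_2$ & $-w+h(Lh-0.4h)$\\
I1 & $x_2$ & $1$ & $x_3-x_2$ & $-2w+h^2-2h$\\
I2 & $x_1$ & $-0.2$ & $x_3$ & $-w+h+25(Lh)^2$\\
L1 & $x_3$ & $-1$ & $x_2$ & $-w+0.9(1-Lh)^2$\\
L3 & $x_1$ & $3.9$ & $x_2$ & $-w+0.9h^2$\\
M3 & $x_1$ & $-1$ & $x_2$ & $-w-h^2$\\
R2 & $x_1$ & $-1$ & $x_3$ & $-w+h(0.9-Lh)$\\
S3 & $x_3$ & $1$ & $(x_1,x_2)$ & $(-w_1-4w_2,\ w_1+h^2)$\\ \hline
\end{tabular}

\medskip {\bf Table 2.} Data for the controller \eqref{u} with $\delta=h(y)-h(x)$.
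\end{center}

Lemma \ref{l2} applies to the six placements of {\bf Table 3}. In each row $Lw=\kappa-h^2$.

\begin{center}
\begin{tabular}{cccccc}
\hline & $h$ & $w$ & $\kappa$ & $r$ & $\gamma$\\ \hline
A1 & $x_2$ & $x_3$ & $1$ & $2$ & $-1$\\
B1 & $x_2$ & $x_3+x_2^2/2$ & $1$ & $2$ & $1$\\
C1 & $x_1$ & $x_3$ & $1$ & $1$ & $1$\\
M1 & $x_1-0.85$ & $x_2+x_3$ & $2.4225$ & $1$ & $1$\\
P1 & $x_2+0.5$ & $-x_2-x_3$ & $0.25$ & $2$ & $-1$\\
S1 & $x_3$ & $x_3-x_2$ & $1$ & $2$ & $1$\\ \hline
\end{tabular}

\medskip {\bf Table 3.} Data for the controller \eqref{u} with $\delta$ from \eqref{d2}.
\end{center}

The statement about rates already follows. The upper part of Table 2 covers D and F--S with any rate, A1 and B1 also allow any rate, and C1 and E1 give rate $1$.

Lemma \ref{l3} applies to the four placements of {\bf Table 4}.

\begin{center}
\begin{tabular}{cccc}
\hline & $u$ & $2V$ & $\dot V$\\ \hline
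A2 & $x_2y_3-x_3y_2-e_2$ & $|e|^2$ & $-e_2^2$\\
B2 & $x_1y_3-x_3y_1-e_1$ & $|e|^2$ & $-e_2^2$\\
J2 & $-(2+x_2+y_2)e_3$ & $e_1^2/2+e_2^2+e_3^2$ & $-2e_2^2$\\
N3 & $-(1+x_3+y_3)e_2$ & $e_1^2/2+e_2^2+e_3^2$ & $-2e_3^2$\\ \hline
\end{tabular}

\medskip {\bf Table 4.} Quadratic controllers and their Lyapunov functions.
\end{center}

The case A2 was checked in Section 4. The other closed loops are
\begin{align*}
{\rm B2}:\quad\dot e&=\big((x_2+e_2)e_3+x_3e_2,\ \ -e_2+x_1e_3-x_3e_1,\ \ -(x_2+e_2)e_1-x_1e_2\big),\\
{\rm J2}:\quad\dot e&=\big(2e_3,\ \ -2e_2-(1+2x_2+e_2)e_3,\ \ -e_1+(1+2x_2+e_2)e_2\big),\\
{\rm N3}:\quad\dot e&=\big({-2e_2},\ \ e_1+(2x_3+e_3)e_3,\ \ -2e_3-(2x_3+e_3)e_2\big).
\end{align*}
Suppose that $e_k\equiv0$ along a bounded master.

For B2 we get $x_1e_3-x_3e_1\equiv0$. The derivative of this expression is $-e_1$, so $e_1\equiv0$ and $x_2e_3\equiv0$. For J2 we get $(1+2x_2)e_3\equiv0$, and for N3 we get $x_3e_2\equiv0$. By analyticity, one factor of each product vanishes identically. It cannot be the factor that depends on the master:
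\begin{itemize}
\item in B, $x_2\equiv0$ gives $\dot x_3=1$;
\item in J, $x_2\equiv-1/2$ gives $x_3=-1$ and $\dot x_1=-2$;
\item in N, $x_3\equiv0$ gives $x_2=-1$ and $\dot x_1=2$.
\end{itemize}
So the error factor vanishes, and the closed-loop equations then give $e\equiv0$.

\subsection{The placements G1, O2, O1 and R1}

In the first three cases we give global coordinates $(w,h,Lh)$ in which $h$ has degree $2$ and $Lw$ depends only on $w$ and $h$. Put $\varepsilon=w(y)-w(x)$ and $v=h(y)-h(x)$. The control assigns $\ddot v$ freely. By two applications of Lemma \ref{l4}, it is enough to find a smooth $v=\varphi(x,\varepsilon)$, with $\varphi(x,0)=0$, that gives (S) for $\varepsilon$.

\paragraph{G1.} Take $h=x_3$ and $w=x_2+x_3^2/2$, so that $Lw=(w-h^2/2)(h-1)$. For $v=\theta\varepsilon$ we obtain $\dot\varepsilon=\varepsilon\Gamma$ with
\[
\Gamma=x_3-1+\theta\big[x_2+\varepsilon-(x_3+\theta\varepsilon/2)(x_3-1+\theta\varepsilon)\big].
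\]
At $\theta=1$ the bracket equals $x_2-x_3(x_3-1)-\frac32(x_3-1)\varepsilon-\frac12\varepsilon^2$. Its maximum over $\varepsilon$ is $-\beta$, where
\[
\beta=g(x_3)-x_2,\qquad g(s)=(s-1)(9-s)/8 .
\]
Also $\alpha=x_3-1=L\psi-q$ with
\[
\psi=x_1+0.2x_1^2-0.4(x_2+x_3),\qquad q=0.16(x_1+2.5)^2 .
\]
The system has two equilibria: the origin, where $\beta=-9/8$, and $(-2.5,-2.5,1)$, where $\beta=2.5$. A master with $q\equiv0$ sits at the second one, so $q+\beta_+\not\equiv0$.

If $\beta\equiv0$, differentiation gives $(3x_3+5)x_1=(9-x_3)g(x_3)$. This excludes $x_3=-5/3$. So $x_1$ and $x_2$ are smooth functions of $x_3$, and $x_3$ solves a scalar autonomous equation. A bounded solution would then converge to an equilibrium with $\beta=0$, and there is none. Lemma \ref{l5} applies.

\paragraph{O2.} Take $h=x_1$ and $w=1+x_3-2.7x_1$, so that $Lw=h(w+2.7h)$. For $v=-\theta\varepsilon/2.7$ we obtain
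\[
\Gamma=x_1-\theta\big[\beta+(1-\theta)\varepsilon/2.7\big],\qquad\beta=x_1+(1+x_3)/2.7 .
\]
Here $\alpha=x_1=L\psi-q$ with $\psi=x_3-2.7x_1+x_1x_2$ and $q=x_1^2+x_2^2$. A master with $q\equiv0$ sits at the origin, where $\beta>0$.

If $\beta\equiv0$, differentiation gives $\dot x_1=x_2=x_1^2/2$. A bounded solution would then converge to $(0,0,-1)$, which is not an equilibrium. Lemma \ref{l5} applies again.

\paragraph{O1.} Take $h=x_2$ and $w=(1+x_3)\exp(-x_2)$. Then
\[
Lw=F(w,h)=2.7h\exp(-h)+w^2\exp(h)-w .
\]
Completing the square gives $F\ge(2.7h-\frac14)\exp(-h)$. The derivative $\partial_hF$ is at least $2.7(1-h)\exp(-h)$. So it is at least $-1$ everywhere, nonnegative for $h\le1$, and at least $1$ for $h\le\frac14$.

Below, $w$ and $h$ denote the master's values, and $\bar h=h+v$. Choose smooth functions $g$ and $m$ with
\[
0\le g(h)\le(1-h)_+,\qquad g(h)=1-h\ \text{ for }h\le\tfrac14,\qquad(\varepsilon-1)_+\le m(\varepsilon)\le\varepsilon_+ .
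\]
For a constant $M>0$ put
\[
v=g(h)\big(1-\exp(M\varepsilon)\big)-m(\varepsilon).
\]
The sign of $\varepsilon$ is preserved in time, and
\[
\frac{\dot\varepsilon}{\varepsilon}=\big[(2w+\varepsilon)\exp(\bar h)-1\big]+J,\qquad J=\frac{F(w,\bar h)-F(w,h)}{\varepsilon}.
\]
For $\varepsilon<0$ we have $h\le\bar h\le\max(h,1)$. For $\varepsilon>0$ we have $\bar h\le\min(h,h+1-\varepsilon)$. In both cases the bracket is at most a constant $C_0$ that depends only on $R$.

If $h\le1$, monotonicity of $F$ gives $J\le0$. If $h>1$, then $v=-m(\varepsilon)$ and $J\le1$. Put $h^*=\max(h,\bar h)\in[-R,R]$. If $h^*\le\frac14$, then
\[
J\le-|v/\varepsilon|\le-3M/4 .
\]
For $\varepsilon>0$ this follows from $g\ge3/4$. For $\varepsilon<0$ it follows from $v=(1-\bar h)(\exp(-M\varepsilon)-1)$.

Now let $w^*=\min(w,w+\varepsilon)$ and $V=|\varepsilon|\exp(-Nw^*)$. For either sign of $\varepsilon$ we have $\dot w^*=F(w^*,h^*)$. This is at least $0.4\exp(-R)$ if $h^*\ge\frac14$, and it is always at least $-C_1$, where $C_1$ depends only on $R$. Hence
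\[
\frac{\dot V}{V}\le\begin{cases}C_0+1-0.4N\exp(-R),&h^*\ge\frac14,\\ C_0-3M/4+NC_1,&h^*\le\frac14.\end{cases}
\]
Choosing first $N$ and then $M$ large gives $\dot V\le-V$, which implies (S).

\paragraph{R1.} Write $b=e_2$, $c=e_3$ and $v=e_1$. Then
\[
\dot b=c,\qquad\dot c=x_1b-c+y_2v .
\]
By Lemma \ref{l4} it is enough to find a feedback for $v$. Its gain $y_2$ can vanish. We build a control Lyapunov function in the sense of \cite{art}, using weights in the spirit of \cite{mm}.

\emph{Step 1: the basic function.} Let $\chi$ and $\zeta$ be smooth functions of $x_2$ with values in $[0,1]$. Let $\chi=0$ for $x_2\le0.5$ and $\chi=1$ for $x_2\ge0.6$. Let $\zeta=0$ for $x_2\le0.25$ and $\zeta=1$ for $x_2\ge0.5$. For $N>0$ put
\[
\ell_0=9(R+1),\quad\ell=\ell_0\exp(N\chi),\quad\ell_1=\ell_0\exp N,\quad s=b+c/\ell,\quad U=b^2+s^2 .
\]
Then $\dot b=\ell(s-b)$ and
\[
\dot s=\ell(s-b)+x_1b/\ell-(1+\dot\ell/\ell)(s-b)+y_2v/\ell .
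\]
So at $v=0$ the logarithmic derivative of $U\exp(-Mx_1)$ is at most
\[
G=-2\ell+4\ell s^2/U+C_0(1+N)-M(0.9-x_2),
\]
where $C_0$ depends only on $R$. Define $M$ by $0.3M=2\ell_0+C_0(1+N)+3$. Since $M$ grows only linearly in $N$, we can fix $N$ so large that $2\ell_1\ge C_0(1+N)+MR+3$. Considering $x_2\le0.6$ and $x_2\ge0.6$ separately, we find
\begin{equation}\label{G}
G\le-3+4\ell s^2/U\ \text{ everywhere},\qquad G\le-3\ \text{ for }x_2\le0.5 .
\end{equation}

\emph{Step 2: a correction near $y_2=0$.} Let $D=\dot y_2=0.4+y_3$, so that $\dot D=0.4-D+(x_1+v)y_2$. Put
\[
V=U\exp(-Mx_1+\eta),\qquad\eta=-\zeta(x_2)\,m(y_2)\,p(D).
\]
The smooth functions $p$ and $m$ are chosen as follows. First fix $\nu>0$ with
\[
40\nu(R+1)(1+\ell_1)\le\tfrac12,\qquad2\nu(R+1)\max|\zeta'|\le\tfrac12 .
\]
Take $p$ odd and nondecreasing, equal to $1$ for $D\ge0.1$, with $0.3\nu p'(0)>4\ell_1$. Then take $m$ supported in $[-\frac18,\frac18]$, with $0\le m\le2\nu$, $m(0)=\nu$ and $m'\ge-40\nu$. These conditions allow $m'(0)$ to be arbitrarily large, and we choose it so that
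\begin{equation}\label{mp}
m'(0)Dp(D)+\nu p'(D)(0.4-D)\ge4\ell_1\qquad\text{for all }D .
\end{equation}
This is possible because both terms are nonnegative, the second exceeds $4\ell_1$ near $D=0$, and $Dp(D)$ is bounded away from zero elsewhere. On $\Om$ the function $V$ lies between two constant multiples of $b^2+c^2$.

\emph{Step 3: decrease where the control is ineffective.} Write $\dot V=a_0+a_1v$, where
\[
a_1=\exp(-Mx_1+\eta)\,y_2\,(2s/\ell-U\zeta mp').
\]
Where $\zeta mp'\ne0$ we have $b<-\frac18$ and $|c|\le R+1$, so $s<0$. Thus $a_1=0$ only if $y_2=0$ or $s=0$. We claim that $a_0\le-2V$ in both cases. The term of $\dot\eta$ containing $\zeta'$ is always at most $\frac12$.

If $y_2=0$, the rest of $\dot\eta$ is at most $-4\ell_1\zeta$ by \eqref{mp}, and the claim follows from \eqref{G}. If $s=0$, then $G\le-3$ and $\zeta mp'=0$, so the rest of $\dot\eta$ is $-\zeta m'Dp$. On the support of $m$ we then have $|D|\le|\dot x_2|+\ell|b|\le(R+1)(1+\ell_1)$. This term is therefore at most $\frac12$, and the claim follows again.

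\emph{Step 4: the feedback.} Consider $(a_0+V)_+/a_1^2$, read as zero where the numerator vanishes. By Step 3 it is locally bounded where $U>0$. For $|b|<\frac18$ we have $\eta\equiv0$. There \eqref{G} shows that the numerator vanishes if $x_2\le0.5$. If $x_2\ge0.5$, the numerator is at most $4\ell s^2\exp(-Mx_1)\le Ca_1^2$, because $y_2\ge\frac38$. So the quotient has a smooth majorant $\Lambda(x,b,c)$, and $v=-\Lambda a_1$ gives $\dot V\le-V$.

\subsection{The twelve exceptions}

The case A3 was settled in Section 4. In the remaining cases the master is an equilibrium and the control is arbitrary.

\paragraph{B3, C3, E3, C2, K2.} In each case the slave has a line that is invariant for every control and misses an equilibrium. A slave starting on this line cannot approach a master at that equilibrium.
\begin{center}
\begin{tabular}{ccc}
\hline & invariant line & master\\ \hline
B3, C3 & $y_1=y_2=0$ & $(1,1,0)$\\
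E3 & $y_1=y_2=0$ & $(1/4,1/16,0)$\\
C2 & $y_1=-1,\ y_3=0$ & $(1,1,0)$\\
K2 & $y_1=y_3=0$ & $(-10/3,-10/3,100/9)$\\ \hline
\end{tabular}
\end{center}

\paragraph{Q1.} The function $W=y_3-3.1y_2$ satisfies
\[
\dot W=0.5W+y_2^2+4.65y_2\ge0.5W-5.41 .
\]
A slave with $W(0)\ge11$ is therefore unbounded and cannot approach the master $x\equiv0$.

\paragraph{D1, D2.} Take $x\equiv0$ and $y_3(0)>0$. Since $\dot y_3\ge y_1y_3$, we have $y_3(t)\ge y_3(0)\exp\int_0^ty_1\,dt'$. Estimate (S) would make $y_1$ integrable, and then $y_3$ could not tend to zero.

\paragraph{E2.} Take $x\equiv(1/4,1/16,0)$. Then $\dot e_1=(1/16+e_2)e_3$ and $\dot e_3=-4e_1$. The quantity $I=64e_1^2+e_3^2$ satisfies
\[
|\dot I|=128|e_1e_2e_3|\le8|e_2|I .
\]
Estimate (S) would make $e_2$ integrable, and then $I$ could not tend to zero if $I(0)>0$.

\paragraph{H3, Q2.} Take $x\equiv0$, and let $\xi$ consist of the two uncontrolled errors. Then $\dot\xi=A\xi+{\bf a}\,e_k^2$ with a constant vector ${\bf a}$, where
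\[
A=\begin{pmatrix}0&-1\\1&0.5\end{pmatrix}\ \text{ for H3},\qquad A=\begin{pmatrix}0&-1\\3.1&0.5\end{pmatrix}\ \text{ for Q2}.
\]
The eigenvalues of both matrices have real part $1/4$. A bounded solution must therefore satisfy
\[
\xi(0)=-\int_0^\infty\exp(-At)\,{\bf a}\,e_k^2\,dt .
\]
With (S) this gives $|\xi(0)|\le C|e(0)|^2$, which is false for $e_k(0)=0$ and small $\xi(0)\neq0$.

We have now treated $31+6+4+4=45$ synchronizing placements and 12 exceptions, so the Theorem is proved. \hfill$\square$

\section{Final remarks}

The three controllers of \cite{dasz} can be replaced by one for every Sprott system, with the same convergence rate along bounded masters. The Theorem gives the complete list of equations in which this controller may act. It also shows that for these systems a smooth static feedback achieves (S) whenever any control strategy does.

Boundedness of the master holds on and near every attractor, and it cannot be dropped. The systems A, B and C all have the solution $x=(0,0,1+t)$. Start the slave at the origin and control its first or second equation. For A and C we have $\dot y_3\le1$. For B1 we have $\frac d{dt}(y_3+y_2^2/2)\le1$, and for B2 we have $\frac d{dt}(y_1^2+y_3^2)=2y_3$. In every case $y_3\le t$, so $|e|\ge1$ for all time. The third equation fails already for bounded masters.

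Some questions remain open. For seven of the exceptions even $e(t)\to0$ can be impossible. For D1, D2, E2, H3 and Q2 we have excluded only (S), and not weaker kinds of convergence. We have not determined the best rates for C1 and E1, nor whether the controllers for G1, O1, O2 and R1 can be made independent of $R$.

\end{document}
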